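\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\title[Linear syzygies and secant varieties]{On linear syzygies, tangential projections and the normality of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many steps of linear syzygies make the secant variety of a projective manifold normal. Let $X\subset\P^r$ be a smooth complex $n$-fold containing no line and no conic. Our main result is that property $N_{n+1}$ is enough. It also determines the tangent cones of the secant variety, and makes that variety Cohen--Macaulay when $X$ is arithmetically Cohen--Macaulay. The key step is that $N_{n+1}$ forces every tangential projection of $X$ to be projectively normal. The number $n+1$ is optimal for curves and for surfaces: a general K3 surface of genus $7$ satisfies $N_2$, but its secant variety is not normal. As applications, we recover Ullery's three normality theorems from one statement, and we treat abelian, toric and K3 examples.
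\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subset\P^r$ be a smooth connected nondegenerate complex projective variety of dimension $n\ge1$. Put $L=\cO_X(1)$, and let $\Sigma$ be the closure of the union of the secant lines of $X$. If $X$ satisfies Green--Lazarsfeld's property $N_2$ and contains no line and no conic, then $\Sigma$ is smooth away from $X$ (see \cite{V1}). The behavior of $\Sigma$ along $X$ is harder to control. Vermeire \cite{V2} proposed positivity conditions for normality, but a gap in his argument is reported in \cite{U}.

Ullery \cite{U} proved that $\Sigma$ is normal in three cases:
\begin{itemize}
\item curves of genus $g$ and degree at least $2g+3$;
\item canonical curves of Clifford index at least $3$;
\item embeddings by $\omega_X\otimes A^{2n+2}\otimes B$, with $A$ very ample and $B$ nef.
\end{itemize}
Chou and Song \cite{CS} then studied when $\Sigma$ is Du Bois, Cohen--Macaulay or has rational singularities. The more recent papers \cite{CLPS,CP,La} obtain global results, including syzygies of secant varieties, for adjoint or sufficiently positive line bundles. All of this work starts from a particular form of $L$ or from its positivity. It leaves open the following question.\\

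\begin{enumerate}
\item[$(\star)$] Suppose that $X$ contains no line and no conic. Is $\Sigma$ normal as soon as the first $p$ syzygy modules of $X$ are linear, for some $p$ depending only on $n$? Does $p=2$ already suffice?\\
\end{enumerate}

{\bf Theorem 3.3} answers the first part: \emph{property $N_{n+1}$ implies that $\Sigma$ is normal.} No vanishing theorem is used for this, and nothing is assumed about $\omega_X$ or the cohomology of $L$. The theorem also shows that the tangent cone of $\Sigma$ at $x\in X$ is the product of $\C^n$ with the cone over the projection of $X$ from its tangent space at $x$. This gives
\[
\operatorname{mult}_x\Sigma=\deg X-2^n,\qquad \depth\cO_{\Sigma,x}\ge n+\depth(X).
\]
Ullery's three hypotheses are exactly the standard ones that guarantee $N_{n+1}$, so her results follow with the same constants.

{\bf Example 2} answers the second part negatively. A K3 surface of genus $7$ and Picard number one satisfies $N_2$ and contains no line or conic, yet its secant variety is non-normal at every point of the surface. Together with {\bf Example 1}, this shows that $n+1$ is optimal for $n=1$ and $n=2$. We do not know whether it is optimal for $n\ge3$.

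The main step is {\bf Theorem 3.1}. It says that projection from a tangent space costs at most $n+1$ steps of linear syzygies, within a range that we specify. For projection from a point of $X$, the loss of one step is due to Choi--Kang--Kwak \cite{CKK} and Han--Kwak \cite{HK}.

In \S2 we fix notation and recall the secant bundle. The theorems and examples are in \S3, and the applications in \S4.

\begin{remark}
Three ingredients come from earlier work.
\begin{enumerate}
\item[(a)] Ullery \cite{U} showed that $\Sigma$ is normal if $L$ is $3$-very ample and all the rings $R^x$ of (2.2) are generated in degree one. We include a proof, because we need the associated graded ring as well.
\item[(b)] The passage from the secant bundle to Du Bois and rational singularities follows \cite{CS}.
\item[(c)] Lemma 3.4 is the local cohomology argument for $\Tor$ modules of \cite{EGHP} and \cite{EHU}.
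\end{enumerate}
The new point is that (c), applied to the \emph{first} Koszul homology of the hyperplanes tangent at $x$, controls all the rings in (a).
\end{remark}

\section{Preliminaries}

We write $V=H^0(\P^r,\cO(1))$ and $S=\Sym V$. The homogeneous coordinate ring of $X$ is $R$, and $\depth(X)$ means $\depth R$. The normal bundle of $X$ in $\P^r$ is $N$.\\

$(2.1)$ Let $W$ be a vector space and $M$ a graded $\Sym W$-module. We denote by $H_i(W;M)_k$ the homology of
\[
\textstyle\bigwedge^{i+1}W\otimes M_{k-i-1}\to\bigwedge^{i}W\otimes M_{k-i}\to\bigwedge^{i-1}W\otimes M_{k-i+1}.
\]
It equals $\Tor_i^{\Sym W}(M,\C)_k$. The variety $X$ has \emph{property $N_p$} if it is projectively normal and $H_i(V;R)_k=0$ for $1\le i\le p$ and $k\ge i+2$. Equivalently, it is projectively normal and the minimal free resolution $F_\bullet$ of $R$ has $F_i=S(-i-1)^{\beta_i}$ for $1\le i\le p$. For $p\geq1$, the ideal of $X$ is then generated by quadrics.\\

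$(2.2)$ Let $x\in X$, with ideal $\m_x$ and embedded tangent space $T_x\cong\P^n$. Let $W_x\subset V$ be the space of linear forms vanishing on $T_x$. Let $b:B_x\to X$ be the blow-up at $x$, with exceptional divisor $E$. We put
\[
L_x=b^*L(-2E),\qquad R^x=\bigoplus_{k\ge0}H^0(X,L^k\otimes\m_x^{2k})=\bigoplus_{k\ge0}H^0(B_x,L_x^k).
\]
The ring $R^x$ is a normal domain. If $X$ is linearly normal, then $R^x_1=W_x$. The \emph{tangential projection} $X_x$ is the closure of the image of $X$ under projection from $T_x$. Its coordinate ring is the subalgebra of $R^x$ generated by $W_x$.\\

$(2.3)$ Let $X^{[2]}$ be the Hilbert scheme of length two subschemes of $X$. The \emph{secant bundle} is the smooth $(2n+1)$-fold
\[
\B=\{(\xi,z)\in X^{[2]}\times\P^r\ |\ z\in\langle\xi\rangle\},
\]
with its surjection $\pi:\B\to\Sigma$. It contains the smooth divisor $\Phi=\{(\xi,z)\ |\ z\in\xi\}$, which is the blow-up of $X\times X$ along the diagonal. The restriction $f=\pi|_\Phi:\Phi\to X$ is smooth, with fiber $B_x$ over $x$. We use the following standard facts (see \cite{V1,U,CS}).
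\begin{enumerate}
\item[(i)] $\cO_\B(-\Phi)|_{B_x}\cong L_x$. The natural map $N^*\to f_*\cO_\Phi(-\Phi)$ induces at $x$, up to a scalar, the inclusion $W_x\to H^0(B_x,L_x)$.
\item[(ii)] Suppose that $L$ is \emph{$3$-very ample}, that is, every subscheme of $X$ of length $4$ spans a $\P^3$. Then $\pi^{-1}(X)=\Phi$ as sets, and $\pi$ is an isomorphism over $\Sigma\setminus X$.
\end{enumerate}
The second sentence of (i) expresses the expansion $g(x+ty)=t\,dg_x(y)+O(t^2)$, for $g$ vanishing on $X$.\\

$(2.4)$ For $k\ge0$, put
\[
\cJ_k=\pi_*\cO_\B(-k\Phi),\qquad \cA_k=f_*\cO_\Phi(-k\Phi).
\]
Then $\cJ_k/\cJ_{k+1}\subset\cA_k$, with equality if $R^1\pi_*\cO_\B(-(k+1)\Phi)=0$.

Assume that $L$ is $3$-very ample and that every $L_x$ is ample. For $i>0$ and $k_0\ge 0$, we then have the implication
\[
H^i(B_x,L_x^k)=0\ \text{ for all $x$ and all $k\ge k_0$}\quad\Longrightarrow\quad R^i\pi_*\cO_\B(-k_0\Phi)=0.
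\]
Indeed, $R^if_*\cO_\Phi(-k\Phi)=0$ for $k\ge k_0$ by base change. So the maps
\[
R^i\pi_*\cO_\B(-(k+1)\Phi)\to R^i\pi_*\cO_\B(-k\Phi)
\]
are onto for $k\ge k_0$. These sheaves vanish for $k\gg0$, because $\cO_\B(-\Phi)$ is ample on every fiber of $\pi$.\\

$(2.5)$ Let $U$ be a vector space of dimension $n$. The homology of the Koszul complex $\bigwedge^\bullet(\Sym^2U)\otimes\Sym U$ is computed in \cite{JPW,RR}. At the term $\bigwedge^i(\Sym^2U)\otimes\Sym^cU$, it is the sum of the Schur modules $S_\lambda U$, where $\lambda$ runs over the self-conjugate partitions of $2i+c$ with Durfee square of side $c$. It therefore vanishes unless $c\le n$ and $i\ge\binom c2$. In particular, the complex is exact at this term when $c\ge4$ and either $i\le5$ or $n\le3$. For $i=0$ this is obvious, and that is the only case needed for normality.

\section{The Main Theorem}

We first state the result on tangential projections.

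\begin{theorem}\label{thm:tan}
Let $X$ satisfy $N_p$ with $p\ge n+1$. Let $x\in X$ be a point through which no line of $X$ passes.
\begin{enumerate}
\item[$(1)$] The space $W_x$ generates the sheaf $L\otimes\m_x^2$. The map $R_j\to L^j\otimes\cO_X/\m_x^{2j+1}$ is onto for every $j\ge0$.
\item[$(2)$] The ring $R^x$ is generated by $W_x$. Thus $X_x$ is projectively normal, with coordinate ring $R^x$.
\item[$(3)$] $X_x$ satisfies $N_q$, where $q=p-n-1$ if $n\le3$, and $q=\min\{5,\,p-n-1\}$ if $n\ge4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ample}
Let $X$ satisfy $N_{n+1}$ and contain no line and no conic. For every $x\in X$, the line bundle $L_x$ is very ample, and
\[
H^i(B_x,L_x^k)\cong H^i(X,L^k)\qquad(i>0,\ k\ge0).
\]
Moreover $\depth R^x=\depth(X)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:tan}(1), $L_x$ is globally generated. Suppose that it has degree zero on an irreducible curve $\Gamma$. Then $\Gamma\not\subset E$, since $L_x$ is ample on $E$. Two distinct points $y,y'$ of $\Gamma\setminus E$ have the same image under projection from $T_x$, so the line $\langle y,y'\rangle$ meets $T_x$. Hence $y$, $y'$ and some tangent vector at $x$ form a subscheme of length $4$ in a plane. This contradicts Lemma \ref{lem:va} below. So $L_x$ is ample, and it is very ample by Theorem \ref{thm:tan}(2).

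For $k\ge0$ we have $H^i(B_x,L_x^k)=H^i(X,L^k\otimes\m_x^{2k})$. When $i>0$, this equals $H^i(X,L^k)$ by Theorem \ref{thm:tan}(1). For $k<0$ and $i<n$, both $H^i(B_x,L_x^k)$ and $H^i(X,L^k)$ vanish by Kodaira's theorem. Now $R^x$ and $R$ are section rings of ample line bundles on $n$-folds, and their intermediate local cohomology groups have the same dimensions. Their depths therefore agree.
\end{proof}

With these results, the singularities of $\Sigma$ can be read off from $X$.

\begin{theorem}\label{thm:main}
Let $X\subset\P^r$ be a smooth $n$-fold which satisfies $N_{n+1}$ and contains no line and no conic. Let $x\in X$.
\begin{enumerate}
\item[$(1)$] $\Sigma$ is normal, and it is smooth outside $X$.
\item[$(2)$] The tangent cone of $\Sigma$ at $x$ is isomorphic to $\C^n\times\Spec R^x$. In particular $\operatorname{mult}_x\Sigma=\deg X-2^n$. If $X$ satisfies $N_{n+2}$, the ideal of this cone is generated by quadrics.
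\item[$(3)$] $\depth\cO_{\Sigma,x}\ge n+\depth(X)$. In particular, if $X$ is arithmetically Cohen--Macaulay, then $\Sigma$ is locally Cohen--Macaulay.
\item[$(4)$] If $H^i(X,L^k)=0$ for all $i>0$ and $k>0$, then $\Sigma$ has Du Bois singularities. If this also holds for $k=0$, then $\Sigma$ has rational singularities.
\end{enumerate}
\end{theorem}

The proofs use Lemmas \ref{lem:tor} and \ref{lem:va}, which come after them and do not depend on them.\\

\noindent{\bf Proof of Theorem \ref{thm:tan}.} Write $W=W_x$ and $\cO=\cO_{X,x}$, and let $\m$ be the maximal ideal of $\cO$. We trivialize $L$ near $x$.

$(1)$ Every quadric containing $X$ restricts on $T_x$ to a quadric singular at $x$. Since quadrics cut out $X$, the scheme $Z=X\cap T_x$ is a cone with vertex $x$. It contains no line, so it is supported at $x$.

Lemma \ref{lem:tor}, with $i=0$ and $k=1$, shows that $V/W\to H^0(\cO_Z(1))$ is onto. Hence $Z$ has length at most $n+1$. But $Z$ contains $\Spec\cO/\m^2$, which has length $n+1$. So the two schemes are equal, and $W$ generates $L\otimes\m_x^2$.

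It follows that $W\to\m^2/\m^3$ and $V\to\cO/\m^3$ are onto. A monomial of degree at most $2j$ in local parameters is a product of $j$ monomials of degree at most $2$. So each such monomial is the initial form of an element of $R_j$, and $R_j\to\cO/\m^{2j+1}$ is onto.

$(2)$ and $(3)$ Fix $i$ and $k$ with $0\le i\le q$ and $k\ge i+2$. We will prove that
\[
H_i(W;R^x)_k=0.
\]
The case $i=0$ gives (2), and the remaining cases give (3).

\emph{Step 1. Comparison with local data.} Define two $\Z$-graded $\Sym W$-modules $M\subset M'$ by
\[
M'_j=\cO\ \ (j\in\Z),\qquad M_j=\m^{2j}\ \ (j>0),\qquad M_j=\cO\ \ (j\le0),
\]
where $W$ acts by multiplication. Let $Q=M'/M$. Since $X$ is projectively normal, $R^x_j$ is the kernel of $R_j\to Q_j$. This map is onto by (1). So we have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&R^x&\to&R&\to&Q&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
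0&\to&M&\to&M'&\to&Q&\to&0.
\end{array}
\]

Apply Lemma \ref{lem:tor} to $\Lambda=T_x$. The sheaves $\cH_a$ of that lemma are supported at $x$, and $H^0(\cH_a(k))=H_a(W;M')_k$. Since $p\ge n+i+1$ and $k\ge i+2$, the lemma gives
\begin{equation}\label{eq:a}
\begin{aligned}
H_{i+1}(W;R)_k&\to H_{i+1}(W;M')_k&&\text{is surjective},\\
H_i(W;R)_k&\to H_i(W;M')_k&&\text{is injective}.
\end{aligned}
\end{equation}

\emph{Step 2. The local vanishing.} We claim that $H_i(W;M)_k=0$. Put $c=2(k-i)\ge4$. The complex in question is
\[
\textstyle\bigwedge^{i+1}W\otimes\m^{c-2}\to\bigwedge^iW\otimes\m^c\to\bigwedge^{i-1}W\otimes\m^{c+2}.
\]
Filter it by raising all three exponents by $s\ge0$, and put $U=\m/\m^2$. The $s$-th graded piece is the Koszul complex of $W$ on $\Sym U$, taken at the term $\bigwedge^iW\otimes\Sym^{c+s}U$. Here $W$ acts through the surjection $W\to\Sym^2U$.

Let $W'$ be the kernel of this surjection. The Koszul complex of $W$ is then the tensor product of the complex in (2.5) with $\bigwedge^\bullet W'$, the latter carrying the zero differential. Since $c+s\ge4$, and since $i\le5$ or $n\le3$, every graded piece is exact by (2.5).

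Thus a cycle in $\bigwedge^iW\otimes\m^c$ is congruent to a boundary modulo $\bigwedge^iW\otimes\m^{c+s}$, for every $s$. The boundaries form an $\cO$-submodule of a finitely generated module. By Krull's intersection theorem, the cycle is itself a boundary. This proves the claim.

\emph{Step 3. Conclusion.} By Step 2 and the bottom row of the diagram, the map $H_{i+1}(W;M')_k\to H_{i+1}(W;Q)_k$ is surjective and the map $H_i(W;M')_k\to H_i(W;Q)_k$ is injective. Combine this with \eqref{eq:a}. In the exact sequence
\[
H_{i+1}(W;R)_k\to H_{i+1}(W;Q)_k\to H_i(W;R^x)_k\to H_i(W;R)_k\to H_i(W;Q)_k,
\]
the first map is then surjective and the last is injective. So the middle term is zero. \qed\\

\noindent{\bf Proof of Theorem \ref{thm:main}.} By Lemma \ref{lem:va}, $L$ is $3$-very ample. So (2.3)(ii) applies, and $\Sigma\setminus X$ is smooth. Let $\cI\subset\cO_\Sigma$ be the ideal of $X$.

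$(1)$ By (2.3)(i) and Theorem \ref{thm:tan}(2), the composite
\[
\Sym^kN^*\otimes\C(x)\to\cA_k\otimes\C(x)\to H^0(B_x,L_x^k)
\]
is onto for all $x$ and $k$. By the base change theorem, $\cA_k$ is locally free with fibers $R^x_k$. By Nakayama's lemma, $\Sym^kN^*\to\cA_k$ is onto. This map factors through $\cI^k/\cI^{k+1}\to\cJ_k/\cJ_{k+1}$. Therefore
\begin{equation}\label{eq:b}
\cJ_k=\cI^k+\cJ_{k+1}\quad\text{and}\quad\cJ_k/\cJ_{k+1}=\cA_k\qquad(k\ge0).
\end{equation}

Each $L_x$ is generated by $W_x$, and $\pi^{-1}(X)=\Phi$ as sets. Hence $\cI\cdot\cO_\B=\cO_\B(-\Phi)$. As $\pi$ is proper, $\bigoplus_k\cJ_k$ is a finite module over the Rees algebra $\bigoplus_k\cI^k$ \cite[3.3.2]{EGA}. So there is an integer $c$ with $\cJ_{k+c}\subset\cI^k\cJ_0$ for all $k$.

Iterating \eqref{eq:b} gives $\cJ_0=\cO_\Sigma+\cI\cJ_0$. By Nakayama's lemma, $\cJ_0=\cO_\Sigma$ along $X$, and the same holds off $X$ by (2.3)(ii). Thus $\pi_*\cO_\B=\cO_\Sigma$. Since $\B$ is smooth, $\Sigma$ is normal.

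$(2)$ Now $\cJ_{k+c}\subset\cI^k$, so \eqref{eq:b} gives $\cJ_k=\cI^k$ for all $k$. Hence
\begin{equation}\label{eq:c}
\bigoplus_k\cI^k/\cI^{k+1}=\bigoplus_k\cA_k
\end{equation}
is flat over $X$, with fiber $R^x$ at $x$. In other words, $\Sigma$ is normally flat along the smooth variety $X$. Its tangent cone at $x$ is therefore $\C^n\times\Spec R^x$ \cite[Ch.~II]{Hi}. The multiplicity of this cone is $(L_x)^n=\deg X-2^n$. The assertion about quadrics is Theorem \ref{thm:tan}(3).

$(3)$ The depth of a local ring is at least the depth of its tangent cone at the vertex. By (2) and Corollary \ref{cor:ample}, the latter is $n+\depth(X)$. If $X$ is arithmetically Cohen--Macaulay, this number is $2n+1=\dim\Sigma$.

$(4)$ Under the first hypothesis, Corollary \ref{cor:ample} and (2.4) give $R^i\pi_*\cO_\B(-\Phi)=0$ for $i>0$. Together with $\cJ_1=\cI$, this says that $R\pi_*\cO_\B(-\Phi)=\cI$. As $\B$, $\Phi$ and $X$ are smooth, the Du Bois complex of $\Sigma$ lies in a triangle
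\[
R\pi_*\cO_\B(-\Phi)\to\underline\Omega^0_\Sigma\to\cO_X\xrightarrow{+1}
\]
(see \cite{KS}). Comparing it with $0\to\cI\to\cO_\Sigma\to\cO_X\to0$ gives $\underline\Omega^0_\Sigma\simeq\cO_\Sigma$.

Under the second hypothesis, the same argument gives $R^i\pi_*\cO_\B=0$ for $i>0$. So $\Sigma$ has rational singularities. \qed\\

\begin{lemma}\label{lem:tor}
Let $X$ satisfy $N_p$. Let $\Lambda\subset\P^r$ be a linear subspace of dimension $m\ge1$ such that $X\cap\Lambda$ is finite. Let $W\subset V$ be the space of linear forms vanishing on $\Lambda$, and let $\cH_i$ be the sheaf associated with the graded module $H_i=H_i(W;R)$. For $i\geq0$, the natural map
\[
(H_i)_k\to H^0(\cH_i(k))
\]
is surjective if $k\ge i+1$ and $p\ge m+i$. It is injective if $k\ge i+2$ and $p\ge m+i+1$.
\end{lemma}

\begin{proof}
Let $P=S/(W)$. This is a polynomial ring in $m+1$ variables, and we write $\n$ for its irrelevant ideal. Since $W$ is spanned by a regular sequence of $S$, we have $H_i=\Tor_i^S(R,P)$. So $H_i$ is the homology of the complex $G_\bullet=F_\bullet\otimes_SP$. We compute the local hypercohomology $\mathbb H^{-j}_\n(G_\bullet)$, for $j\ge-1$, in two ways.

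The only nonzero local cohomology module of $P$ is $H^{m+1}_\n(P)$, which lives in degrees at most $-m-1$. Hence $\mathbb H^{-j}_\n(G_\bullet)$ is a subquotient of $H^{m+1}_\n(G_{m+1+j})$. If $p\ge m+1+j$, then $G_{m+1+j}$ is generated in degree $m+2+j$. In that case
\[
\mathbb H^{-j}_\n(G_\bullet)_k=0\qquad\text{for }k\ge j+2.
\]

On the other hand, each $H_i$ has Krull dimension at most one, because $X\cap\Lambda$ is finite. The spectral sequence with terms $H^s_\n(H_i)$ therefore has only the two columns $s=0,1$. It yields exact sequences
\[
0\to H^1_\n(H_{j+1})\to\mathbb H^{-j}_\n(G_\bullet)\to H^0_\n(H_j)\to0.
\]
The kernel and cokernel of the map in the statement are $H^0_\n(H_i)_k$ and $H^1_\n(H_i)_k$. Take $j=i$ for the kernel and $j=i-1$ for the cokernel.
\end{proof}

\begin{lemma}[cf.\ \cite{EGHP}]\label{lem:va}
If $X$ satisfies $N_2$ and contains no line and no conic, then $L$ is $3$-very ample.
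\end{lemma}

\begin{proof}
Let $\Lambda$ be a plane. The scheme $Z=X\cap\Lambda$ is cut out by conics and contains no line or conic, so it is finite. Lemma \ref{lem:tor}, with $i=0$ and $k=1$, shows that $H^0(\cO_\Lambda(1))\to H^0(\cO_Z(1))$ is onto. So $Z$ has length at most $3$.
\end{proof}

The next two examples show that $N_{n+1}$ cannot be replaced by $N_n$ in Theorem \ref{thm:main}(1) when $n=1$ or $n=2$. The first is elementary.

\begin{ex}\label{ex:curve}
Let $C$ be a nonhyperelliptic curve of genus $g\ge3$, and let $p_1,\dots,p_4$ be distinct points of $C$. Embed $C$ in $\P^{g+2}$ by $\omega_C(p_1+\dots+p_4)$. The degree is $2g+2$, so $C$ satisfies $N_1$ \cite{Gr} and has no trisecant line. The four points span a plane. Hence the secant lines $\langle p_1,p_2\rangle$ and $\langle p_3,p_4\rangle$ meet at a point $z\notin C$.

Projection from $z$ is birational on $C$. Otherwise its image would have degree at most $g+1$ in $\P^{g+1}$, and $C$ would be hyperelliptic. So $\pi^{-1}(z)$ is a finite set with at least two points. The map $\pi$ is birational, as it is for every nondegenerate curve in $\P^r$ with $r\ge4$. By Zariski's main theorem, $\Sigma$ is not normal at $z$.
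\end{ex}

In that example the failure occurs away from the variety. In the next one, $\Sigma$ is smooth outside $X$.

\begin{ex}\label{ex:K3}
Let $X\subset\P^7$ be a K3 surface with $\operatorname{Pic}X=\Z L$ and $L^2=12$. It contains no line and no conic. It is arithmetically Cohen--Macaulay, and a smooth hyperplane section is a canonical curve of genus $7$ and Clifford index $3$ \cite{Laz}. That curve satisfies $N_2$ \cite{Sch,Vo}, and hence so does $X$. In particular, $L$ is $3$-very ample. We claim that
\begin{center}
\emph{$\Sigma$ is not normal at any point of $X$.}
\end{center}

First we show that $b^*L-tE$ is ample on $B_x$ for $0<t\le5/2$ and all $x$. Let $\Gamma\in|aL|$ be an irreducible curve with multiplicity $\mu$ at $x$. The genus formula gives $\mu(\mu-1)\le12a^2+2$, which forces $\mu<24a/5$. So $b^*L-tE$ has positive degree $12a-t\mu$ on the strict transform of $\Gamma$. It also has positive degree on $E$, and its square is $12-t^2>0$. Nakai's criterion now applies.

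Thus $L_x$ is ample. For $k\ge2$, so is
\[
L_x^k\otimes\omega_{B_x}^{-1}=b^*L^k\bigl(-(2k+1)E\bigr).
\]
By Kodaira vanishing and (2.4), we get $R^1\pi_*\cO_\B(-3\Phi)=0$. Hence $\cJ_2/\cJ_3=\cA_2$. By Riemann--Roch, $h^0(X,L^2)=26$, and so
\[
\operatorname{rank}\cA_2\ge h^0(X,L^2)-\operatorname{length}(\cO_X/\m_x^4)=26-10=16.
\]

Suppose that $\Sigma$ is normal on an open set meeting $X$, and work on that set. Then $\pi_*\cO_\B=\cO_\Sigma$, so $\cJ_1$ is the ideal $\cI$ of $X$. Consider the maps
\[
N^*\to\cI/\cI^2\to\cJ_1/\cJ_2\subset\cA_1.
\]
The first is surjective, and the composite is injective by (2.3)(i). So the second is injective, which means that $\cJ_2=\cI^2$. Then $\cA_2=\cI^2/\cJ_3$ is a quotient of $\Sym^2N^*$. But $N$ has rank $5$, so $\Sym^2N^*$ has rank $15$. This contradiction proves the claim.

The same count gives $\dim R^x_2\ge16>\dim\Sym^2W_x$. So the bound $p\ge n+1$ in Theorem \ref{thm:tan}(2) is also optimal for surfaces.
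\end{ex}

\section{Applications}

Any theorem which establishes property $N_{n+1}$ now gives a statement about secant varieties. We begin with the three cases treated in \cite{U}.

\begin{corollary}\label{cor:U}
The conclusions of Theorem \ref{thm:main} hold in each of the following cases.
\begin{enumerate}
\item[$(1)$] $X$ is a linearly normal curve of genus $g$ and degree at least $2g+3$.
\item[$(2)$] $X$ is a canonical curve of Clifford index at least $3$.
\item[$(3)$] $n\ge2$, and $X$ is embedded by the complete linear system of $L=\omega_X\otimes A^{2n+2}\otimes B$, with $A$ very ample and $B$ nef.
\end{enumerate}
\end{corollary}

\begin{proof}
Property $N_2$ holds in case (1) by \cite{Gr}, and in case (2) by \cite{Sch,Vo}. For (3), Ein and Lazarsfeld \cite{EL} prove that $\omega_X\otimes A^{n+1+p}\otimes B$ satisfies $N_p$ for $p\ge1$; take $p=n+1$. Since $\omega_X\otimes A^{n+1}$ is nef, every curve on $X$ has degree at least $n+1\ge3$.
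\end{proof}

The criterion applies equally well when $L$ is not of this form.

\begin{corollary}\label{cor:other}
Let $X$ be embedded by the complete linear system $|L|$.
\begin{enumerate}
\item[$(1)$] If $X$ is an abelian $n$-fold and $L$ satisfies $N_{n+1}$, then $\Sigma$ is normal and Du Bois. This holds for $L=A^m$, with $A$ ample and $m\ge n+4$.
\item[$(2)$] If $X$ is a smooth toric $n$-fold with $n\ge2$, and $L=A^m$ with $A$ ample and $m\ge2n$, then $\Sigma$ has rational singularities.
\item[$(3)$] If $X$ is a K3 surface with $\operatorname{Pic}X=\Z L$ and genus $g\ge9$, then $\Sigma$ is normal, Du Bois and locally Cohen--Macaulay. Its multiplicity along $X$ is $2g-6$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1)$ An abelian variety has no rational curves, and $H^i(X,L^k)=0$ for $i,k>0$. By Pareschi \cite{Pa}, $A^m$ satisfies $N_p$ for $m\ge p+3$.

$(2)$ By Hering, Schenck and Smith \cite{HSS}, $A^m$ satisfies $N_p$ for $m\ge n-1+p$. Every curve on $X$ has degree at least $m\ge4$. Also $H^i(X,L^k)=0$ for $i>0$ and $k\ge0$.

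$(3)$ A smooth hyperplane section has Clifford index $\lfloor(g-1)/2\rfloor\ge4$ by \cite{Laz}. It satisfies $N_3$, because Green's conjecture holds for smooth curves on K3 surfaces; this is due to Voisin and to Aprodu--Farkas (see \cite{AF}). As $X$ is arithmetically Cohen--Macaulay, it satisfies $N_3$ too. Finally, $X$ contains no line or conic, and $H^i(X,L^k)=0$ for $i,k>0$.
\end{proof}

By Example \ref{ex:K3}, part (3) fails in genus $7$.

\end{document}
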